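# A short proof of Kwiatkowska's theorem on generalized Ważewski dendrites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwiatkowska studied the universal minimal flows of the homeomorphism groups of the generalized Ważewski dendrites $W_P$ by constructing a Ramsey expansion of a class of labelled trees. We give a short proof of her theorem for every $P$. The Ramsey property follows from one computation with ultrafilters on words that satisfy $ee'=e$. The proof uses no induction on trees and no earlier partition theorem.

## 1. Introduction

Fix a nonempty set $P\subseteq\{3,4,\dots,\omega\}$. We use the conventions $0\in\mathbb N$ and $\omega-1=\omega$.

Trees are nonempty connected acyclic graphs, and $[a,b]$ is the path from $a$ to $b$. A *labelled tree* is a tree $T$ with a map $\lambda\colon T\to P$ such that $\deg t\le\lambda(t)$ for all $t$. We view it as a structure in the language $\mathcal L_P=\{D\}\cup\{K_p:p\in P\}$, where
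$$D(a,b,c,d)\iff[a,b]\cap[c,d]=\emptyset,\qquad K_p(a)\iff\lambda(a)=p.$$
Let $\mathcal F_P$ be the class of finite labelled trees with no vertex of degree 2.

A *Fraïssé-HP class* is an isomorphism-closed class of finite structures with countably many isomorphism types and with the joint embedding and amalgamation properties. It need not be hereditary. An *expansion* of $\mathcal F_P$ is a class $\mathcal F^*$ in a larger relational language whose class of $\mathcal L_P$-reducts is $\mathcal F_P$. In the following definitions, $A,B\in\mathcal F_P$ and stars denote expansions in $\mathcal F^*$.

- $\mathcal F^*$ is *reasonable* if, whenever $A$ is a substructure of $B$, every $A^*$ extends to some $B^*$.
- It has the *relative HP* if, whenever $A$ is a substructure of $B$, the restriction of every $B^*$ to $A$ is in $\mathcal F^*$.
- It has the *expansion property* if for every $A^*$ there is $B$ such that $A^*$ embeds in every $B^*$.
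- It is *precompact* if every $A$ has finitely many expansions.

A class has the *Ramsey property* if for all members $S,T$ and all $k$ there is a member $U$ such that every $k$-colouring of the set of embeddings $\operatorname{Emb}(S,U)$ is constant on $g\circ\operatorname{Emb}(S,T)$ for some $g\in\operatorname{Emb}(T,U)$.

**Theorem 1** (Kwiatkowska [K]). *The class $\mathcal F_P$ has a reasonable Fraïssé-HP expansion $\mathcal F_P^*$ with the relative HP, the expansion property and the Ramsey property. If $P$ is finite, this expansion is precompact.*

It follows that the universal minimal flow of $\operatorname{Homeo}(W_P)$ has an explicit description, has a comeager orbit, and is metrizable exactly when $P$ is finite. We deduce this in Section 5.

### Previous proofs

The main difficulty is the Ramsey property. For $|P|=1$ it is due to Sokić [S], extending work of Deuber [De]. Duchesne's independent treatment of $P=\{\omega\}$ [Du] relies on Sokić's theorem.

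Kwiatkowska proves the general case by induction on the height of the coloured tree. Her base case uses iterated substitution of trees. Her inductive step uses a second recursion, the product Ramsey theorem for classes, and Ramsey's theorem.

There are three later approaches.

- Basso and Tsankov [BT] treat a single branching order with general Ramsey decorations. They use induction on height and wreath products.
- Bartoš, Bice, Dasilva Barbosa and Kubiś [BBDK] treat closely related categories of trees using Milliken's theorem.
- Lee [L] proves the tree Ramsey theorem for $P=\{\omega\}$ by the iterated partite construction.

### What is new

The new contribution is the proof of Theorem 3. It gives a formula for a coherent family of ultrafilters on tree embeddings, for all $P$ at once. The Ramsey, amalgamation and joint embedding properties follow immediately. The only input is Lemma 2, a standard fact whose short proof is included. The argument uses the axiom of choice and gives no numerical bounds.

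The idea is as follows. Put a word on each edge of a rooted tree, and send each vertex to the concatenation of the words below it. Choose the words in depth-first order, using one ultrafilter for each direction. An embedding replaces an edge by a path starting in the same direction. If the ultrafilters satisfy $ee'=e$, a path behaves exactly like its first edge. Hence all copies of a given tree receive the same colour.

The tools are classical. Idempotent ultrafilters and their tensor products underlie the Galvin–Glazer proof of Hindman's theorem and the ultrafilter proof of the Milliken–Taylor theorem; see [HS]. Minimal idempotents over words appear in [FK], and coherent ultrafilters on embeddings appear in [Z1].

Our class $\mathcal F_P^*$ is Kwiatkowska's, written in a more convenient language. The elementary constructions in Sections 4.3 and 4.4 follow hers and are proved here in full. No result of [K] is assumed.

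## 2. Planted trees

A *planted tree* is a rooted labelled tree in which the children of each vertex $t$ are numbered by distinct natural numbers $i<\lambda(t)-1$. We write $ti$ for the child with number $i$.

Let $\le$ be the tree order, with the root least, and let $\wedge$ be its meet. The *depth-first order* is the linear order defined by $s\prec t$ if either $s<t$, or $ri\le s$ and $rj\le t$ for some $r$ and some $i<j$.

An *embedding* $f\colon S\to T$ of planted trees is an injection that preserves $\lambda$, $\wedge$ and $\prec$, and satisfies $f(s)i\le f(si)$ whenever $\lambda(s)<\omega$. Equivalently, $f$ preserves $\lambda$ and satisfies the following local condition.

> **(E)** For each $si\in S$ there is a number $j=j(s,i)$ with $f(s)j\le f(si)$. If $\lambda(s)<\omega$, then $j(s,i)=i$. If $\lambda(s)=\omega$, then $j(s,i)$ is strictly increasing in $i$.

Indeed, (E) sends the subtrees at different children of $s$, in their given order, into the subtrees at different children of $f(s)$.

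A finite nonempty meet-closed subset $Y$ of a planted tree is itself a planted tree: an immediate successor $y'$ of $y$ in $Y$ receives the number $i$ for which $yi\le y'$. The inclusion is then an embedding.

## 3. The Ramsey theorem

For an ultrafilter $u$, write $\forall^u x\,\varphi(x)$ if $\{x:\varphi(x)\}\in u$. The tensor product $u_0\otimes\dots\otimes u_n$ is the ultrafilter whose quantifier is $\forall^{u_0}x_0\cdots\forall^{u_n}x_n$.

For a semigroup $\Sigma$, the compact space $\beta\Sigma$ of ultrafilters on $\Sigma$ carries the product defined by
$$\forall^{uv}z\ \varphi(z)\iff\forall^u x\ \forall^v y\ \varphi(xy).\tag{1}$$
Directly from (1), this product is associative and $u\mapsto uv$ is continuous for each $v$.

**Lemma 2** (standard; see [HS]). *Given nonempty closed right ideals $R_a\subseteq\beta\Sigma$, there are $e_a\in R_a$ with $e_ae_b=e_a$ for all indices $a,b$.*

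*Proof.* First, every nonempty closed subsemigroup contains an idempotent (Ellis–Numakura). To see this, take a minimal nonempty closed subsemigroup $Z$ inside it, and let $e\in Z$. By minimality $Ze=Z$. So the closed subsemigroup $\{u\in Z:ue=e\}$ is nonempty. It therefore equals $Z$, and $ee=e$.

Now let $L$ be a minimal nonempty closed left ideal. The closed subsemigroup $R_a\cap L$ contains $R_aL$, so it contains an idempotent $e_a$. The closed left ideal $(\beta\Sigma)e_b$ lies in $L$ and hence equals $L$. Thus $e_a=ue_b$ for some $u$, and $e_ae_b=ue_be_b=e_a$. ∎

**Theorem 3.** *There are a planted tree $\mathbb T$ and, for every finite planted tree $T$, an ultrafilter $\mathcal U_T$ on $\operatorname{Emb}(T,\mathbb T)$ with the following property. For every embedding $f\colon S\to T$, the map $g\mapsto g\circ f$ sends $\mathcal U_T$ to $\mathcal U_S$.*

*Proof.* **The tree.** Fix a surjection $\pi\colon\mathbb N\to P$. Give each finite word over $\mathbb N$ the label $\pi(n)$, where $n$ is the number of zeros at its end. Let $\mathbb T$ be the planted tree whose root is the empty word and in which the children of $w$ are the words $wi$ with $i<\lambda(w)-1$.

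For each $p\in P$, fix a word $c_p=10\cdots0$ with $n$ zeros, where $\pi(n)=p$. Every word ending in $c_p$ has label $p$. Let $\Sigma$ be the monoid generated under concatenation by the words $c_pi$ with $p\in P$ and $i<p-1$. The letters $0$ and $1$ are allowed after every vertex of $\mathbb T$. Hence, for every $w\in\Sigma$, the word $wc_p$ is a vertex of $\mathbb T$ with label $p$.

**The idempotents.** For finite $p\in P$ and $i<p-1$, put
$$R_{p,i}=\{u\in\beta\Sigma:\ c_pi\Sigma\in u\}.$$
If $\omega\in P$, also put
$$R_\omega=\Big\{u\in\beta\Sigma:\ \bigcup_{j>n}c_\omega j\Sigma\in u\text{ for every }n\Big\}.$$
These sets are nonempty and closed. They are right ideals, because appending to a word does not change how it begins.

Choose $e_{p,i}\in R_{p,i}$ and $e_\omega\in R_\omega$ by Lemma 2. Write $e_{\omega,i}=e_\omega$ for every $i$, and let $e_*$ be any one of the chosen ultrafilters. *Every product of these ultrafilters equals its first factor.*

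**The ultrafilters $\mathcal U_T$.** For a finite planted tree $T$, put
$$e(\text{root})=e_*,\qquad e(ti)=e_{\lambda(t),i},\qquad \mu_T=\bigotimes_{t\in T}e(t).$$
All products indexed by vertices are taken in the order $\prec$. Thus $\mu_T$ is an ultrafilter on $\Sigma^T$. Each $x\in\Sigma^T$ defines a label-preserving map
$$\Phi_x\colon T\to\mathbb T,\qquad \Phi_x(t)=\Big(\prod_{s\le t}x_s\Big)\,c_{\lambda(t)}.$$

For $\mu_T$-almost every $x$, each word $x_{ti}$ begins with $c_{\lambda(t)}j$ for some $j=j(t,i)$, so that $\Phi_x(t)j\le\Phi_x(ti)$. If $\lambda(t)<\omega$, then $j(t,i)=i$. If $\lambda(t)=\omega$ and $i<i'$, then $x_{ti'}$ is quantified after $x_{ti}$. The definition of $R_\omega$ therefore gives $j(t,i)<j(t,i')$ for almost every $x$.

By (E), almost every $\Phi_x$ is an embedding. Let $\mathcal U_T$ be the image of $\mu_T$ under $x\mapsto\Phi_x$.

**Coherence.** Let $f\colon S\to T$ be an embedding, and now let $j(s,i)$ denote its numbers from (E). Associate a path in $T$ to each vertex of $S$ by
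$$I_{\text{root}}=\{t:t\le f(\text{root})\},\qquad I_{si}=\{t:f(s)<t\le f(si)\}.$$
For $x\in\Sigma^T$, define $y\in\Sigma^S$ by $y_s=\prod_{t\in I_s}x_t$. Then $\Phi_x\circ f=\Phi_y$. So it suffices to show that $x\mapsto y$ sends $\mu_T$ to $\mu_S$. This follows from two observations.

(a) *If $s\prec s'$, then every vertex of $I_s$ precedes every vertex of $I_{s'}$.* If $s<s'$, the first path lies strictly below the second. Otherwise $ri\le s$ and $ri'\le s'$ for some $r$ and $i<i'$. The two paths then lie in the subtrees at $f(r)j(r,i)$ and $f(r)j(r,i')$ respectively, and $j(r,i)<j(r,i')$.

(b) *For every $s\in S$, we have $\prod_{t\in I_s}e(t)=e(s)$.* The product equals its first factor. If $s$ is the root, that factor is $e_*$. If $s=ri$, it is $e_{\lambda(r),j(r,i)}=e_{\lambda(r),i}$.

Now apply the string of quantifiers defining $\mu_T$ to a statement about $y$. The variables $x_t$ with $t\notin\bigcup_sI_s$ do not occur in the statement, so their quantifiers can be deleted. By (a), the remaining quantifiers form consecutive blocks, one for each $I_s$, in the depth-first order of $S$. By (1) and (b), the block for $I_s$ can be replaced by $\forall^{e(s)}y_s$. The result is the string defining $\mu_S$. ∎

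**Corollary 4.** *Finite planted trees have the joint embedding, amalgamation and Ramsey properties.*

*Proof.* Every finite planted tree embeds in $\mathbb T$, and every finite subset of $\mathbb T$ lies in a finite planted subtree. This gives joint embedding.

Given $f_1\colon S\to T_1$ and $f_2\colon S\to T_2$, the sets $\operatorname{Emb}(T_1,\mathbb T)\circ f_1$ and $\operatorname{Emb}(T_2,\mathbb T)\circ f_2$ both belong to $\mathcal U_S$. They therefore intersect, which gives amalgamation.

Given a $k$-colouring of $\operatorname{Emb}(S,\mathbb T)$, some colour class $C$ belongs to $\mathcal U_S$. For each of the finitely many $f\in\operatorname{Emb}(S,T)$, we have $g\circ f\in C$ for $\mathcal U_T$-almost every $g$. So one $g$ works for all $f$. By compactness of the space of $k$-colourings, finitely many $g$ suffice for all colourings. A finite planted subtree containing their images witnesses the Ramsey property. ∎

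## 4. Proof of Theorem 1

Let $m(x,y,z)$ be the median in a tree, the unique common vertex of $[x,y]$, $[y,z]$ and $[x,z]$. We have
$$z\in[x,y]\iff\neg D(x,y,z,z)\iff m(x,y,z)=z,$$
and $D(a,b,c,d)$ holds exactly when $m(a,b,c)\notin[c,d]$. So an injection between trees preserves $D$ and its negation exactly when it preserves medians. Such an injection exhibits a subdivision of the first tree inside the second.

In a rooted tree,
$$m(x,y,z)=\max\{x\wedge y,\ y\wedge z,\ x\wedge z\}.\tag{2}$$
In particular, embeddings of planted trees are $\mathcal L_P$-embeddings.

### 4.1. The class

Consider the following relations $\theta(s,t)$ on a planted tree:

- $s\le t$, and $s\prec t$;
- $\lambda(s)=p$, for each $p\in P$;
- "$\lambda(s)=p$ and $si\le t$", for each finite $p\in P$ and each $i<p-1$.

Form $\mathcal L_P^*$ by adding to $\mathcal L_P$ one 4-ary symbol for each $\theta$, interpreted as $\theta(x\wedge y,z\wedge w)$. Define $\mathcal F_P^*$ to consist, up to isomorphism, of **the $\mathcal L_P^*$-substructures of finite planted trees whose $\mathcal L_P$-reducts lie in $\mathcal F_P$.**

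Every $A\in\mathcal F_P$ has an expansion: root it at a vertex of degree at most 1 and number the children. The relative HP holds by definition. There are countably many isomorphism types, and all members are linearly ordered, hence rigid. If $P$ is finite, then $\mathcal L_P^*$ is finite, so the expansion is precompact.

### 4.2. Joint embedding, amalgamation and the Ramsey property

For $A^*$ inside a planted tree, let $\langle A^*\rangle=\{x\wedge y:x,y\in A\}$. This set is meet-closed, so it is a planted tree.

*The $\mathcal L_P^*$-embeddings of $A^*$ into a planted tree $T$ are exactly the restrictions of the embeddings $\langle A^*\rangle\to T$.* Indeed, embeddings of planted trees preserve all the relations and their negations. Conversely, let $f\colon A^*\to T$ be an $\mathcal L_P^*$-embedding. By the choice of language, $x\wedge y\mapsto f(x)\wedge f(y)$ is well defined and preserves every $\theta$ and its negation. It is an order isomorphism onto a meet-closed set, so it also preserves meets.

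*Every finite planted tree embeds in a planted tree belonging to $\mathcal F_P^*$.* Add a new root below the old one, and then give a second child to every vertex of degree 2.

The three properties now pass from Corollary 4 to $\mathcal F_P^*$: extend the embeddings to meet closures, apply the corollary, enlarge the resulting tree to a member of $\mathcal F_P^*$, and restrict.

### 4.3. The expansion is reasonable

Let $A^*\in\mathcal F_P^*$, let $S=\langle A^*\rangle$, and let $r$ be the root of $S$. The set $A$ is closed under medians in $S$. If $a,b\in A$ and $a\wedge b\ne r$, choose $c\in A$ with $a\wedge b\not\le c$. By (2), $a\wedge b=m(a,b,c)\in A$. Thus $S=A\cup\{r\}$.

If $r\notin A$, then $r$ has exactly two children. It has at least two because it is a meet of elements of $A$, and three children would have median $r$. Therefore
$$S\text{ is either }A\text{, or }A\text{ with one edge subdivided by }r.\tag{3}$$

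Let $A$ be a substructure of $B\in\mathcal F_P$. In the first case of (3), put $B'=B$. In the second case, the subdivided edge of $A$ corresponds to a path in $B$. Obtain $B'$ by subdividing one edge of that path by $r$, with the same label as in $S$. In both cases the inclusion $S\subseteq B'$ preserves medians.

We choose a root $\rho$ for $B'$. If some component of $B'-r$ is disjoint from $S$, let $\rho$ be a leaf of $B'$ in that component. Otherwise let $\rho=r$, and note that then $\deg_{B'}r=\deg_Sr\le\lambda(r)-1$. In both cases every vertex $t$ of $B'$ has at most $\lambda(t)-1$ children. Also $m(\rho,x,y)=m(r,x,y)$ for $x,y\in S$, so the inclusion preserves meets.

For each $si\in S$, give the number $i$ to the child of $s$ in $B'$ that lies on the path to $si$. These children are distinct because meets are preserved. Give the remaining children unused admissible numbers. Now $S\subseteq B'$ is an embedding of planted trees, and the structure that $B'$ induces on $B$ extends $A^*$.

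Statement (3) also lists the expansions of $A$. One takes as root either a vertex $r$ with $\deg r<\lambda(r)$, or a new vertex of any label subdividing an edge. One then numbers the children, remembering only their order at vertices labelled $\omega$. These are the expansions used in [K].

### 4.4. The expansion property

Given $A^*$, write $S=\langle A^*\rangle=\{s_0\prec\dots\prec s_n\}$. Choose $N\ge2$ larger than every child number used in $S$.

Let $V$ be the following planted tree with levels $0,\dots,n$. Each vertex on level $k$ has label $\lambda(s_k)$. For $k<n$, its children carry all numbers $i<\lambda(s_k)-1$ if this label is finite, and all numbers $i<N$ otherwise. Every admissible renumbering of $V$ is isomorphic to $V$: match children in increasing order, level by level.

The tree $S$ embeds in $V$. Let $f(s_0)$ be the root. If $s_k=s_li$, then $l<k$, and we choose $f(s_k)\ge f(s_l)i$ on level $k$. This map preserves labels and satisfies (E).

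Take two copies $V_a,V_b$ of $V$ and join their roots $a,b$ by an edge. The resulting labelled tree $B$ belongs to $\mathcal F_P$. Let $B^*$ be any expansion of $B$, realized inside a planted tree $T$. By symmetry, assume that $a\not\le b$ in $T$.

For $x\in V_a$ we have $a=m(a,b,x)$, so (2) gives $a\le x$. Hence $x\wedge y=m(a,x,y)$ for all $x,y\in V_a$, and this is their original meet in $V_a$. So $V_a$ is a meet-closed subset of $T$, and as a planted tree it is a renumbering of $V$. It contains a copy of $S$, so $A^*$ embeds in $B^*$.

This completes the proof of Theorem 1. ∎

## 5. The universal minimal flow

The dendrite $W_P$ is the unique dendrite whose branch points all have order in $P$ and in which every arc contains branch points of every order in $P$. Let $G=\operatorname{Homeo}(W_P)$. Let $M$ be the set of branch points, with $D$ expressing disjointness of arcs and $K_p$ expressing order $p$.

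The passage from Theorem 1 to dynamics uses three published results.

1. As topological groups, $G\cong\operatorname{Aut}(M)$, and $M$ is the Fraïssé limit of $\mathcal F_P$ [DM, Propositions 2.4 and 6.1].
2. The limit of a reasonable Fraïssé-HP expansion can be taken to be an expansion $M^*$ of $M$. If the expansion is a Ramsey class of rigid structures, then $\operatorname{Aut}(M^*)$ is extremely amenable ([KPT]; [Z1, Theorem 5.1 and Proposition 5.3]).
3. Let $H$ be a closed extremely amenable subgroup of a non-archimedean Polish group $G$. Suppose that for each open subgroup $U$ there is a finite set $Q$ with $G=QUH$. Then the universal minimal flow of $G$ has a comeager orbit and is the Samuel compactification of $G/H$, namely $\varprojlim_U\beta(U\backslash G/H)$ ([Z2, Theorem 7.5]; see [BT, Section 2] for this formulation).

Below, $A$ ranges over the substructures of $M$ that lie in $\mathcal F_P$. Let $\operatorname{Exp}(A)$ be the discrete set of expansions of $A$ in $\mathcal F_P^*$, as listed in Section 4.3. These sets form an inverse system under restriction, and each $g\in G$ maps $\operatorname{Exp}(A)$ to $\operatorname{Exp}(gA)$.

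**Corollary 5** (Kwiatkowska; Zucker). *The universal minimal flow of $G$ is $\varprojlim_A\beta\operatorname{Exp}(A)$, and it has a comeager orbit. If $P$ is finite, it is the metrizable flow $\varprojlim_A\operatorname{Exp}(A)$ of all expansions of $M$ whose restriction to every $A$ lies in $\mathcal F_P^*$. If $P$ is infinite, it is not metrizable.*

*Proof.* Let $M^*$ be the limit of $\mathcal F_P^*$. By Theorem 1 and results 1 and 2, $H=\operatorname{Aut}(M^*)$ is a closed extremely amenable subgroup of $G$. The pointwise stabilizers $G_A$ form a neighbourhood basis at the identity.

Given $A$, choose $B\subseteq M$ witnessing the expansion property for $M^*|_A$. Let $Q\subseteq G$ be a finite set containing an extension of every embedding $A\to B$. For any $g\in G$, the structure $M^*|_{g^{-1}B}$ contains a copy of $M^*|_A$. So $hA\subseteq g^{-1}B$ for some $h\in H$, and then $gh\in QG_A$. Thus $G=QG_AH$, and result 3 applies.

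The map $g\mapsto(gM^*)|_A$ takes $G$ onto $\operatorname{Exp}(A)$, by universality of $M^*$ and homogeneity of $M$. By homogeneity of $M^*$, its fibres are the double cosets $G_AgH$. This identifies the flow with $\varprojlim_A\beta\operatorname{Exp}(A)$.

If $P$ is finite, each $\operatorname{Exp}(A)$ is finite, which gives the stated description. If $P$ is infinite, let $A$ be a single edge. It can be subdivided by a root of any label, so $\operatorname{Exp}(A)$ is countably infinite. The flow then maps continuously onto $\beta\operatorname{Exp}(A)\cong\beta\mathbb N$, so it is not metrizable. ∎

**Remark.** Separately from its main theorem, [K, Section 4.1] states that $G$ is Roelcke precompact for every $P$. We do not use this statement, and it fails for infinite $P$. Let $U$ be the pointwise stabilizer of two distinct branch points $a,b$. The order of the point $m(a,b,ga)$ depends only on $UgU$ and takes every value in $P$. So $U\backslash G/U$ is infinite.

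## References

[BBDK] A. Bartoš, T. Bice, K. Dasilva Barbosa and W. Kubiś, *The weak Ramsey property and extreme amenability*, arXiv:2110.01694.

[BT] G. Basso and T. Tsankov, *Topological dynamics of kaleidoscopic groups*, Adv. Math. 416 (2023); arXiv:2209.02607.

[De] W. Deuber, *A generalization of Ramsey's theorem for regular trees*, J. Combin. Theory Ser. B 18 (1975), 18–23.

[Du] B. Duchesne, *Topological properties of Ważewski dendrite groups*, J. Éc. polytech. Math. 7 (2020), 431–477; erratum, ibid. 11 (2024).

[DM] B. Duchesne and N. Monod, *Structural properties of dendrite groups*, Trans. Amer. Math. Soc. 371 (2019), 1925–1949.

[FK] H. Furstenberg and Y. Katznelson, *Idempotents in compact semigroups and Ramsey theory*, Israel J. Math. 68 (1989), 257–270.

[HS] N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.

[KPT] A. S. Kechris, V. G. Pestov and S. Todorcevic, *Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups*, Geom. Funct. Anal. 15 (2005), 106–189.

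[K] A. Kwiatkowska, *Universal minimal flows of generalized Ważewski dendrites*, J. Symb. Log. 83 (2018), 1618–1632; arXiv:1711.07869.

[L] H. Lee, *Ramsey properties of trees and C-relations via the partite construction*, arXiv:2610.18402.

[S] M. Sokić, *Semilattices and the Ramsey property*, J. Symb. Log. 80 (2015), 1236–1259.

[Z1] A. Zucker, *Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem*, Trans. Amer. Math. Soc. 368 (2016), 6715–6740.

[Z2] A. Zucker, *Maximally highly proximal flows*, Ergodic Theory Dynam. Systems 41 (2021), 2220–2240.
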